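\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fr}{{\sf fr}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\FM}{F\mathbb{M}^{\fr}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pl}{{\sf pl}}
\newcommand{\Res}{{\sf Res}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Leg}{{\sf Leg}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Categorical enumerative invariants of the ground field via plumbing}
\author{Claude}
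\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tu's theorem that Costello's categorical
enumerative invariants of the ground field are the Gromov-Witten
invariants of a point. Plumbing defines an explicit chain map from
graphs decorated by framed curves to equivariant chains over the
Deligne-Mumford space. It sends the Feynman sum of string vertices to a
cycle whose degree can be read off at one trivalent curve, and the
theorem follows by extracting a coefficient. The same map gives Tu's
isomorphism between the homology of the Feynman compactification and the
homology of the Deligne-Mumford operad.
\end{abstract}

\maketitle

\section{Introduction}

\para{The invariants of $\Q$.}
Categorical enumerative invariants (CEI)~\cite{Cos,CCT,CT} are numbers
attached to a smooth and proper cyclic $A_\infty$ algebra with a
splitting of its non-commutative Hodge filtration. They are meant to
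generalize descendent Gromov-Witten invariants, and the first test is
the algebra $\Q$ with its unique homogeneous splitting $s$. This case
was settled by Tu~\cite{Tu}.

\begin{TheoremA}[Tu]
For $2g-2+n>0$ and all $k_1,\ldots,k_n\geq 0$,
\[
\langle \psi^{k_1},\ldots,\psi^{k_n}\rangle^{\Q,s}_{g,n}
=\int_{[\Mbar_{g,n}]}\psi_1^{k_1}\cdots\psi_n^{k_n}.
\]
\end{TheoremA}

We deduce this from one explicit chain map and one local degree
computation. To describe them we first recall the objects from which the
left hand side is built.

\para{Framed curves and equivariant chains.}
Let $\D\subset\mathbb{C}$ be the closed unit disk. A point of
$M^\fr_{g,n}$ is a smooth curve $\Sigma$ of genus $g$ with $n$ framings
$\varphi_i:\D\to\Sigma$. These are embeddings with disjoint images,
holomorphic on a neighborhood of $\D$, and the points $\varphi_i(0)$ are
the marked points. An element $t\in S^1$ rotates a framing by
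$\varphi_i(z)\mapsto\varphi_i(tz)$. We write $c_{ij}$ for the sewing of
the $i$-th and $j$-th framings by the equation $zw=1$.

Let $\sigma$ be the singular $1$-simplex $\theta\mapsto e^{2\pi i\theta}$
in $S^1$. If a product $T$ of circles acts on a space $X$, let $B_hx$ be
the push-forward of $\sigma\times x$ by the action of the $h$-th circle,
and put
\[
C^T(X):=C_*(X)[u_h^{-1}],\qquad d:=\partial+\sum_h u_hB_h .
\]
There is one variable $u_h$ of degree $-2$ for each circle, and positive
powers of $u_h$ are set to zero. We expand an element as
$a=\sum_k a^k u^{-k}$ with $k$ a multi-index, so $a^0$ is its constant
term.

\para{String vertices.}
Let $\Res_{ij}$ take the coefficient of $u_i^0u_j^0$. Twisted sewing is
the degree one operation
\[\rho_{ij}:=c_{ij}\,B_i\,\Res_{ij}.\]
Let $\Delta$ be the sum of the $\rho_{ij}$ over all unordered pairs of
points of one curve, and let $\{-,-\}$ be their sum over all pairs with
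one point on each of two curves. A \emph{string vertex} is a collection
of elements $\V_{g,n}\in C^T(M^\fr_{g,n})_{S_n}$ of degree $6g-6+2n$,
with $\V_{0,3}=\frac16{\sf pt}$, which solves the quantum master
equation of Sen-Zwiebach~\cite{SZ}:
\begin{equation}\label{eq:qme}
d\V_{g,n}+\Delta\V_{g-1,n+2}
+\frac12\sum_{\substack{g'+g''=g\\ n'+n''=n+2}}
\{\V_{g',n'},\V_{g'',n''}\}=0 .
\end{equation}
String vertices exist and are unique up to gauge
equivalence~\cite[Theorem 1]{Cos}. This is part of the definition of
CEI; our argument applies directly to any solution.

Let $\W_{g,n}:=\sum_{w\in S_n}w\cdot\V_{g,n}\in C^T(M^\fr_{g,n})$ be the
symmetrization. For a chain $x$, let $|x|$ be the sum of the
coefficients of its degree zero part. As we recall in
Section~\ref{sec:cei}, the definition of CEI for $\Q$ reduces to
\begin{equation}\label{eq:cei}
\langle \psi^{k_1},\ldots,\psi^{k_n}\rangle^{\Q,s}_{g,n}
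=(-1)^{k_1+\cdots+k_n}\,\big|\W_{g,n}^{k}\big| .
\end{equation}
The sign is that of the residue pairing; see Remark~\ref{rem:sign}.

\para{The plumbing map.}
Tu's Feynman compactification $\FM(g,n)$ is spanned by stable graphs $G$
with equivariant chains at the vertices and a symbol $D_e$ of degree two
on each edge. We map it to chains on $\Mbar_{g,n}$ by letting $D_e$ act
as the family of plumbings $zw=q$, $q\in\D$. We represent this disk by
the product $\tau$ of a radius with $\sigma$, so that
\[\partial\tau=\sigma,\qquad \tau\sigma=0\]
hold on the nose. These two identities make plumbing a chain map $\Phi$
into equivariant chains, linear in the variables $u_1,\ldots,u_n$. Write
$\Phibar$ for its projection to $C_*(\Mbar_{g,n})$. We prove that
\begin{equation}\label{eq:fundamental}
\Phibar\Big(\sum_G\frac{1}{|\Aut(G)|}\,D_G\otimes
\bigotimes_{v\in V_G}\W_{g(v),\Leg(v)}\Big)
\quad\text{represents}\quad[\Mbar_{g,n}].
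\end{equation}
The reason is that only one graph reaches a given trivalent curve, and
it contributes an orbifold chart there. Theorem A follows because a
graph with an edge contributes no $0$-chains.

The other main result of~\cite{Tu} is not needed for Theorem A, but it
comes from the same map, and we prove it at the end.

\begin{TheoremB}[Tu]
There is an isomorphism of modular operads
$H_*(\FM)\cong H_*(\Mbar,\Q)$. It is induced by $\Phibar$.
\end{TheoremB}

\begin{remark}
In~\cite{Tu}, Theorem B is proved first, using Mondello's simplicial
resolution, homological perturbation, and higher homotopies between
sewing and the gluing of real blow-ups~\cite{KSV}. The fundamental class
is then recognized as the unique solution of a second master equation.
None of these steps occurs below, and we use no result of~\cite{Tu}. We
do borrow its definition of $\FM$. Also, Tu's composite map is
ultimately evaluated there as a sum of polydisks, which is the kind of
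formula we take as a definition.
\end{remark}

\begin{remark}
That Feynman diagrams of string vertices cover moduli space is a basic
idea of string field theory~\cite{Zwi,SZ}.
Costello~\cite[Theorem 2]{Cos} related string vertices to the
fundamental class by a map in the homotopy category of BV algebras. The
closest work to ours is that of Costello-Zwiebach~\cite[Section 2.4]{CZ},
who show, with framings taken up to rotation, that the Feynman diagrams
of any string vertex represent the fundamental class.
Section~\ref{sec:fundamental} is a version of that argument, and we
claim no originality for the Feynman cycle or for testing its degree on
the most degenerate diagrams. What we add is the strict equivariant lift
$\Phi$, which detects $\psi$-classes and so gives Theorem A at once, and
the short proof of Theorem B. For related descriptions of the
Deligne-Mumford operad by trivializing the circle action,
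see~\cite{Dru,OV,Des}.
\end{remark}

\para{Organization of the paper.}
Section~\ref{sec:plumbing} constructs $\Phi$.
Section~\ref{sec:fundamental} proves~\eqref{eq:fundamental}, and
Section~\ref{sec:cei} proves Theorem A. Section~\ref{sec:operad} proves
Theorem B.

\para{Notations and Conventions.}
Chains are normalized singular chains over $\Q$, graded homologically.
The Eilenberg-Zilber product $\times$ is natural, associative and graded
commutative. Moduli spaces are coarse, and $[\Mbar_{g,n}]$ is the
orbifold fundamental class. We write $N:=3g-3+n$. Stable
graphs~\cite{GK} have labeled legs, which their automorphisms fix. The
set $\Leg(v)$ consists of all half-edges at the vertex $v$, legs
included.

\section{Plumbing}\label{sec:plumbing}

In this section we recall the complex $\FM(g,n)$ and map it to
equivariant chains over $\Mbar_{g,n}$.

\para{Decorated graphs.}
For a stable graph $G$ with edge set $E$, put
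$X_G:=\prod_{v\in V_G}M^\fr_{g(v),\Leg(v)}$, and let
$D_G:=\prod_{e\in E}D_e$ be a symbol of degree $2|E|$. Define
\[
\FM(g,n):=\bigoplus_G\Big(D_G\otimes\bigotimes_{v\in V_G}
C^T\big(M^\fr_{g(v),\Leg(v)}\big)\Big)_{\Aut(G)},
\]
where $G$ runs over isomorphism classes of stable graphs of type
$(g,n)$. The differential is $d+\delta$, where $d$ acts at the vertices
and
\[
\delta(D_G\otimes a):=\sum_{e\in E}D_{G/e}\otimes\rho_e(a).
\]
Here $\rho_e$, and likewise $c_e$ and $\Res_e$, is the operation at the
two halves of $e$. We use the Eilenberg-Zilber map to regard a
decoration $a$ as an element of $C^T(X_G)$.

\para{The plumbing maps.}
Let $\Pbar_{g,n}$ be the space of stable curves with a real tangent ray
at each marked point. Let $f:\Pbar_{g,n}\to\Mbar_{g,n}$ be the quotient
by $(S^1)^n$. Define
\[\pl_G:\D^E\times X_G\longrightarrow\Pbar_{g,n}\]
as follows. For an edge $e$, let $z$ and $w$ be the coordinates given by
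its two framings. Remove the disks $|z|<|q_e|^{1/2}$ and
$|w|<|q_e|^{1/2}$, and glue the boundary circles by $zw=q_e$. If
$q_e=0$, identify the two centers to form a node. At the $i$-th leg,
keep the ray of $\varphi_i'(0)$.

We use two standard facts.

\begin{itemize}
\item[(F1)] \emph{Plumbing coordinates}
(\cite[Chapter XI]{ACG},~\cite{HK}). The map $\pl_G$ is continuous. For
fixed $x\in X_G$, the plumbed curves form a holomorphic family near
$q=0$, transverse to the stratum of curves with dual graph $G$. In
particular, if $|E|=N$, this family is an orbifold chart of
$\Mbar_{g,n}$.

\item[(F2)] \emph{Equivariant homology}
(\cite[Section 5.1]{Cos},~\cite[Section 2]{CCT}). Let $\pi:X\to Y$ be
either the map $f$, or the forgetful map
$X_G\to\prod_vM_{g(v),\Leg(v)}$ restricted over an open subset $Y$. Then
$a\mapsto\pi_*a^0$ is a quasi-isomorphism $C^T(X)\to C_*(Y)$. For
$\pi=f$, multiplication by $u_i$ corresponds on homology to the cap
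product with $-\psi_i$.
\end{itemize}

Fact (F2) is the usual statement that $C^T$ computes Borel homology,
with $u_i$ acting as the Chern class of the $i$-th circle bundle. Finite
stabilizers are invisible over $\Q$, and the framings with given tangent
rays form a contractible space. To check the sign, take the circle
bundle of a line bundle of degree $m$ on a sphere. A section away from
one point gives a $2$-chain $a^0$ with $\partial a^0=-mB({\sf pt})$, so
$a^0+m\,{\sf pt}\,u^{-1}$ is a cycle and $u$ acts as $c_1$. Our line
bundle is the tangent line, whose Chern class is $-\psi_i$.

\para{Chains on the disk.}
Multiplication makes $\D$ a commutative monoid, so $C_*(\D)$ is a graded
commutative differential algebra. Its unit is the point $1$. Let $o$ be
the point $0$, let $r$ be the path $t\mapsto t$ from $0$ to $1$, and put
$\tau:=r\sigma$. We have $\sigma^2=0$ because $\sigma$ is odd, and
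$o\sigma=0$ because it is a degenerate simplex. Hence
\begin{equation}\label{eq:disk}
\partial r=1-o,\qquad\partial\tau=\sigma,\qquad\tau\sigma=0 .
\end{equation}
The chain $\tau$ parametrizes $\D$ by polar coordinates, so it is the
positive generator of $H_2(\D,\D\setminus0)$. In the algebra
$C_*(\D^E)$, a subscript $e$ denotes an element coming from the $e$-th
factor, and $\tau_E:=\prod_{e\in E}\tau_e$.

For $y\in C_*(\D^E)$ and $x\in C_*(X_G)$, write
$[y\,|\,x]_G:=(\pl_G)_*(y\times x)$. Rotating either framing of $e$ by
$t$ has the same effect as multiplying $q_e$ by $t$. Plumbing with
$q_e=1$ is sewing. Finally, $\pl_G$ commutes with rotations at the legs.
These three observations give
\begin{align}
[y\,|\,B_hx]_G&=[y\sigma_e\,|\,x]_G
&&\text{if $h$ is a half of the edge $e$,}\label{eq:rot}\\
[y\,|\,c_ex]_{G/e}&=[y\,|\,x]_G
&&\text{if $y\in C_*(\D^{E\setminus e})$,}\label{eq:sew}\\
[y\,|\,B_ix]_G&=(-1)^{\deg y}B_i[y\,|\,x]_G
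&&\text{if $i$ is a leg.}\label{eq:leg}
\end{align}

\para{The chain map.}
Let $\Res_E:=\prod_{e\in E}\Res_e$, and apply the bracket coefficientwise
in the remaining variables $u_1,\ldots,u_n$. Define
\[
\Phi:\FM(g,n)\to C^T(\Pbar_{g,n}),\qquad
\Phi(D_G\otimes a):=[\tau_E\,|\,\Res_Ea]_G .
\]
Since each $\tau_e$ is even, this is well defined on
$\Aut(G)$-coinvariants.

\begin{Proposition}\label{prop:chain}
The map $\Phi$ is a chain map.
\end{Proposition}

\begin{proof}
Put $x:=\Res_Ea$. Then
\[
\Res_E(da)=\partial x+\sum_iu_iB_ix+\sum_hB_h\Res_E(u_ha),
\]
where $i$ runs over the legs and $h$ over the halves of edges. By
\eqref{eq:rot} and $\tau\sigma=0$, the last sum is killed by
$[\tau_E\,|-]_G$. By~\eqref{eq:leg}, therefore,
\[
\Phi(D_G\otimes da)=[\tau_E\,|\,\partial x]_G
+\sum_iu_iB_i[\tau_E\,|\,x]_G .
\]
Next choose a half $h(e)$ of each edge $e$. By \eqref{eq:sew},
\eqref{eq:rot} and $\partial\tau=\sigma$,
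\[
\Phi\delta(D_G\otimes a)
=\sum_e[\tau_{E\setminus e}\,|\,c_eB_{h(e)}x]_{G/e}
=\sum_e[\tau_{E\setminus e}\,\sigma_e\,|\,x]_G
=[\partial\tau_E\,|\,x]_G .
\]
By the Leibniz rule the two expressions add up to $d[\tau_E\,|\,x]_G$.
\end{proof}

Composing $\Phi$ with the map of (F2) gives the chain map
\[
\Phibar:\FM(g,n)\to C_*(\Mbar_{g,n}),\qquad
\Phibar(D_G\otimes a)=f_*[\tau_E\,|\,a^0]_G .
\]

\section{String vertices and the fundamental class}\label{sec:fundamental}

In this section we prove~\eqref{eq:fundamental}. Fix a string vertex.
For a stable graph $G$ put $\W_G:=\bigotimes_v\W_{g(v),\Leg(v)}$. This
needs no choices, since the $\W_{g,n}$ are symmetric and even. Set
\[
Z_{g,n}:=\sum_G\frac{1}{|\Aut(G)|}\,D_G\otimes\W_G\in\FM(g,n),
\]
an element of degree $2N$.

\begin{Lemma}\label{lem:cycle}
The element $Z_{g,n}$ is a cycle.
\end{Lemma}

\begin{proof}
In coinvariants we have $\V_{g,n}=\W_{g,n}/n!$. Writing $\rho$ for a
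single twisted sewing, we get
\begin{align*}
n!\,\Delta\V_{g-1,n+2}&=\tfrac12\,\rho(\W_{g-1,n+2}),\\
n!\,\{\V_{g',n'},\V_{g'',n''}\}&=\tbinom{n}{n'-1}\,
\rho(\W_{g',n'}\otimes\W_{g'',n''}).
\end{align*}
The binomial coefficient counts the ways of distributing the leg labels.
The factor $\frac12$, here and in~\eqref{eq:qme}, accounts for the
ordering of the two halves of the new edge. So~\eqref{eq:qme} says that
\[
d\W_{g,n}=-\sum_H\frac{1}{|\Aut(H)|}\,\rho_e(\W_H),
\]
where $H$ runs over the stable graphs of type $(g,n)$ with a single edge
$e$.

Substitute this at each vertex. Then $-dZ_{g,n}$ becomes a sum over
triples $(G,v,H)$, where $v\in V_G$ and $H$ is a one-edge graph of type
$(g(v),\Leg(v))$. On the other hand, $\delta Z_{g,n}$ is a sum over pairs
$(G',e)$ with $e$ an edge of $G'$. By the orbit-stabilizer formula, in
both sums an isomorphism class is weighted by the inverse of its number
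of automorphisms. Inserting $H$ at $v$ is an equivalence from the
groupoid of triples to the groupoid of pairs, with $G=G'/e$.
Corresponding terms both equal $D_{G'/e}\otimes\rho_e(\W_{G'})$. Hence
$(d+\delta)Z_{g,n}=0$.
\end{proof}

\begin{Theorem}\label{thm:fundamental}
The cycle $\Phibar(Z_{g,n})$ represents $[\Mbar_{g,n}]$.
\end{Theorem}

\begin{proof}
Let $\Gamma$ be a stable graph of type $(g,n)$ whose vertices are all
trivalent of genus zero. It has $N$ edges, the maximal number. Let
$C\in\Mbar_{g,n}$ be the unique curve with dual graph $\Gamma$, so that
$\Aut(C)=\Aut(\Gamma)$. Since $\Mbar_{g,n}$ is a compact connected
oriented orbifold of dimension $2N$, restriction gives an isomorphism
\[
H_{2N}(\Mbar_{g,n})\cong H_{2N}(\Mbar_{g,n},\Mbar_{g,n}\setminus C).
\]
It sends $[\Mbar_{g,n}]$ to $\mu/|\Aut(\Gamma)|$, where $\mu$ is the
image of the local orientation class of an orbifold chart at $C$.

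The vertex curves are smooth, so the nodes of $\pl_G(q,x)$ correspond to
the edges with $q_e=0$. This curve is therefore $C$ only if $G=\Gamma$
and $q=0$. Thus every term of $\Phibar(Z_{g,n})$ other than that of
$\Gamma$ is supported away from $C$.

Now $\W_{0,3}$ is a $0$-chain with $|\W_{0,3}|=1$, so $\W_\Gamma$ is a
combination of points $x\in X_\Gamma$ whose coefficients add up to one.
For each such $x$, the map $q\mapsto f\,\pl_\Gamma(q,x)$ takes the value
$C$ only at $q=0$, and it is an orbifold chart there by (F1). Hence
$f_*[\tau_E\,|\,x]_\Gamma$ has local class $\mu$. So $\Phibar(Z_{g,n})$
also restricts to $\mu/|\Aut(\Gamma)|$.
\end{proof}

Dividing by $n!$ and forgetting the labels gives the formula for
$[\Mbar_{g,n}/S_n]$ in~\cite{Tu}.

\section{The invariants of the ground field}\label{sec:cei}

In this section we derive~\eqref{eq:cei} from the definition of CEI, and
then prove Theorem A.

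\para{Unwinding the definition.}
Let $L$ be the shifted reduced Hochschild complex of an algebra $A$, with
Connes operator $B$. The definition in~\cite{CCT,CT} uses a diagram of
differential graded Lie algebras
\[
\mathfrak{g}\longrightarrow\widehat{\mathfrak{g}}
\longleftarrow\widehat{\mathfrak{g}}^{\sf comb}
\longrightarrow\widehat{\mathfrak{h}}_A
\longleftarrow\mathfrak{h}_A
\stackrel{\mathcal{K}}{\longrightarrow}\mathfrak{h}_A^{\sf triv}.
\]
The Maurer-Cartan equation of $\mathfrak{g}$ is~\eqref{eq:qme}. The
algebra $\mathfrak{h}_A$ is built on ${\sf Sym}(L[u^{-1}])$, with twisted
sewing replaced by the pairing $\langle B-,-\rangle_{\sf Muk}$, and
$\mathfrak{h}_A^{\sf triv}$ is its abelian version. Hats denote
resolutions in which every surface has an input. The middle arrow is the
action of ribbon graphs on $L$, the backward arrows are
quasi-isomorphisms, and $\mathcal{K}$ is an $L_\infty$ morphism built
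from the splitting. Transporting the gauge class of $\V$ along the
diagram gives classes $F_{g,n}$. The CEI are their residue pairings with
the insertions.

Take $A=\Q$; the following reduction is the same as
in~\cite[Section 6]{Tu}. Here $L=\Q$ lies in degree zero and $B=0$, so
$\mathfrak{h}_A$ has zero differential and zero bracket. Ribbon graphs
of positive degree act by zero for degree reasons. Those of degree zero
act through the topological field theory of the Frobenius algebra $\Q$,
that is, by $1$. The action is thus the augmentation $x\mapsto|x|$.

The augmentation is also defined on singular chains and on surfaces
without inputs. It respects sewing, the relabeling of outputs as inputs,
and the comparison of ribbon graphs with singular chains. It therefore
gives morphisms $\mathfrak{g}\to\mathfrak{h}_A$ and
$\widehat{\mathfrak{g}}\to\widehat{\mathfrak{h}}_A$ commuting with the
diagram. The splitting $s(1)=1$ has no terms with positive powers of
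$u$, so $\mathcal{K}$ is the identity. We conclude that
\[
F_{g,n}=\sum_k|\V^k_{g,n}|\,(u^{-k_1})\cdots(u^{-k_n})
\in{\sf Sym}^n(\Q[u^{-1}]).
\]
The residue pairing is sesquilinear in $u$, so that
$\langle u^{-k},u^l\rangle_{\sf res}=(-1)^k\delta_{kl}$. It extends to
${\sf Sym}^n$ by summing over permutations. Pairing $F_{g,n}$ with
$(u^{k_1})\cdots(u^{k_n})$ gives~\eqref{eq:cei}.

\para{Proof of Theorem A.}
The chain $\W^k_{g,n}$ has degree $2(N-\sum k_i)$. So both sides of the
theorem vanish unless $\sum k_i=N$, which we now assume.

By Proposition~\ref{prop:chain} and Lemma~\ref{lem:cycle}, the element
$z:=\Phi(Z_{g,n})$ is a cycle in $C^T(\Pbar_{g,n})$. By
Theorem~\ref{thm:fundamental} it corresponds to $[\Mbar_{g,n}]$ under
(F2). The constant term of $u_1^{k_1}\cdots u_n^{k_n}z$ is the $0$-chain
$z^k$, so (F2) gives
\[
|z^k|=\int_{[\Mbar_{g,n}]}(-\psi_1)^{k_1}\cdots(-\psi_n)^{k_n}.
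\]
A graph with edge set $E$ contributes to $z$ only singular chains of
degree at least $2|E|$. Hence only the graph without edges contributes
to $z^k$, and $|z^k|=|\W^k_{g,n}|$. The theorem now follows
from~\eqref{eq:cei}. \qed

\begin{remark}\label{rem:sign}
In~\cite{Tu}, formula~\eqref{eq:cei} is written without its sign, and
$u_i$ is identified with $\psi_i$. The two forms differ by the
substitution $u_i\mapsto-u_i$. With the differential
$\partial+\sum u_iB_i$ and equation~\eqref{eq:qme}, the sign has to be
kept. For example, the lantern relation in $H_1(M^\fr_{0,4})$ equates
the sum of the three twisted sewing loops with the sum of the four
rotation loops. Equation~\eqref{eq:qme} then forces
$|\W_{0,4}^{(1,0,0,0)}|=-1$.
\end{remark}

\section{The Deligne-Mumford operad}\label{sec:operad}

In this section we prove Theorem B. The map $\Phibar$ is
$S_n$-equivariant, and the structure of a modular operad is generated by
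the compositions along one edge. So the theorem follows from the two
propositions below.

\begin{Proposition}
The map $\Phibar:\FM(g,n)\to C_*(\Mbar_{g,n})$ is a quasi-isomorphism.
\end{Proposition}

\begin{proof}
Filter the source by the number of edges. Filter the target by the open
sets $U_m$ of curves with at most $m$ nodes. Both filtrations are finite
and $\Phibar$ respects them, so it suffices to treat the graded pieces.

The complement $U_m\setminus U_{m-1}$ is the disjoint union of the
strata
\[M_G=\Big(\prod_vM_{g(v),\Leg(v)}\Big)\Big/\Aut(G),\qquad |E|=m,\]
each of which is closed in $U_m$. By excision, $H_*(U_m,U_{m-1})$ is the
direct sum of the groups $H_*(U_{m-1}\cup M_G,U_{m-1})$.

Fix $G$. For an open set $O\subset M_G$, let $X_O\subset X_G$ be its
preimage, and consider
\[
\Phibar_O:\big(D_G\otimes C^T(X_O)\big)_{\Aut(G)}\longrightarrow
C_*(U_{m-1}\cup O,\,U_{m-1}),\qquad
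D_G\otimes a\mapsto f_*[\tau_E\,|\,a^0]_G .
\]
This is a chain map by the computation in Proposition~\ref{prop:chain},
since $f_*[\partial\tau_E\,|\,a^0]_G$ lies in $U_{m-1}$. By the
Eilenberg-Zilber theorem, it suffices to show that $\Phibar_O$ is a
quasi-isomorphism for $O=M_G$.

The map $\Phibar_O$ is natural in $O$, and both sides have Mayer-Vietoris
sequences. The quasi-projective variety $M_G$ has a finite open cover
all of whose non-empty intersections are contractible. So we may assume
that $O$ is contractible.

By (F2), the homology of the source is then $\Q$, placed in degree $2m$
and generated by $D_G\otimes x$ for any point $x\in X_O$. The set $O$ is
a closed complex suborbifold of codimension $m$ in the open set
$U_{m-1}\cup O$. By the rational Thom isomorphism, the homology of the
target is also $\Q$ in degree $2m$, generated by any polydisk that meets
$O$ only at its center and is transverse to it there. By (F1), the chain
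$f_*[\tau_E\,|\,x]_G$ is such a polydisk.
\end{proof}

\para{Compositions.}
Let $G$ be a stable graph, or a disjoint union of two, with edge set
$E$. Suppose that joining its legs $i$ and $j$ into an edge $e$ produces
a connected graph $G'$. The corresponding composition in $\FM$ is
defined in~\cite{Tu} by
\[
\gamma(D_G\otimes a):=D_{G'/e}\otimes c_e\Res_ea
+D_{G'}\otimes(u_i+u_j)a .
\]
The corresponding composition $\xi$ in $\Mbar$ identifies the two marked
points to form a node. When $G$ has two components, $\Phibar$ below
means the product of the maps for the two components.

\begin{Proposition}
The maps $\Phibar\gamma$ and $\xi_*\Phibar$ are chain homotopic.
\end{Proposition}

\begin{proof}
Put $K(D_G\otimes a):=f_*[r_e\tau_E\,|\,a^0]_{G'}$. All brackets below
refer to $G'$, and we omit $f_*$. The Leibniz rule and~\eqref{eq:disk}
give
\[
\partial K(D_G\otimes a)=[(1-o_e)\tau_E\,|\,a^0]
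-[r_e\partial\tau_E\,|\,a^0]-[r_e\tau_E\,|\,\partial a^0].
\]
As in Proposition~\ref{prop:chain},
\[K\delta(D_G\otimes a)=[r_e\partial\tau_E\,|\,a^0].\]
In $K(D_G\otimes da)$, rotations at the halves of edges in $E$ contribute
nothing, because $\tau\sigma=0$. Rotations at the legs of $G'$ contribute
nothing, because $f_*B=0$ on normalized chains. For the rotations at $i$
and $j$ we use~\eqref{eq:rot} and $r_e\sigma_e=\tau_e$, and obtain
\[
K(D_G\otimes da)=[r_e\tau_E\,|\,\partial a^0]
+[\tau_e\tau_E\,|\,((u_i+u_j)a)^0].
\]
The three expressions add up to
\[
[\tau_E\,|\,a^0]+[\tau_e\tau_E\,|\,((u_i+u_j)a)^0]
-[o_e\tau_E\,|\,a^0].
\]
By~\eqref{eq:sew}, the first two terms are $\Phibar\gamma(D_G\otimes a)$.
The last is $-\xi_*\Phibar(D_G\otimes a)$, since plumbing with $q_e=0$
forms a node. Thus
$\partial K+K(d+\delta)=\Phibar\gamma-\xi_*\Phibar$.
\end{proof}

\end{document}
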